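\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\OneInThree}{\textup{1-in-3}}
\newcommand{\NAE}{\textup{NAE-3}}
\newcommand{\rel}[1]{\mathbb{#1}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof that 1-in-3 versus Not-All-Equal\\ Is Infinitary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Promise Constraint Satisfaction Problem (1-in-3-SAT, Not-All-Equal-3-SAT) is solved in polynomial time by passing to linear equations over the integers. Barto proved that no tractable finite-domain CSP can play the role of the integers, unless P=NP. We give a proof of this theorem whose main argument takes about a page. Like the original, it starts from the existence of cyclic polymorphisms. The analysis of zero-one matrices, with its inductions, case distinctions, and estimates, is replaced by a four-line exchange argument and the fact that a monotone periodic function is constant.
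\end{abstract}

\section{Introduction}

Suppose we are given a list of triples of Boolean variables. In \emph{positive 1-in-3-SAT} we look for an assignment that puts exactly one 1 in every triple. In \emph{positive Not-All-Equal-3-SAT} we only ask that no triple be constant. Both problems are NP-complete~\cite{Sch78}.

Nevertheless, if an assignment of the first kind is promised to exist, then one of the second kind can be found efficiently~\cite{BG21,BG19}. Read each triple $(x,y,z)$ as the equation $x+y+z=1$, solve the system over $\Z$, and replace the positive values by 1 and the others by 0. Three integers with sum 1 are neither all positive nor all non-positive, so the result is valid.

This algorithm passes through an infinite domain, and Barto~\cite{Bar19} showed that every algorithm of its kind has to. The purpose of this paper is to give a short proof of his theorem.

\subsection{CSPs and Promise CSPs}

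For a relational structure $\rel{A}$, the \emph{Constraint Satisfaction Problem} $\CSP(\rel{A})$ asks whether a given finite structure has a homomorphism to $\rel{A}$. The two problems above are the CSPs over
\begin{align*}
\OneInThree &= (\{0,1\};\ \{(1,0,0),(0,1,0),(0,0,1)\}),\\
\NAE &= (\{0,1\};\ \{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}).
\end{align*}
The \emph{Promise CSP} over a pair of structures, $\PCSP(\rel{A},\rel{B})$, asks to distinguish the inputs that map to $\rel{A}$ from those that do not even map to $\rel{B}$. We refer to~\cite{BBKO21} for the general theory.

If there are homomorphisms $\rel{A}\to\rel{D}\to\rel{B}$, we call $\rel{D}$ a \emph{sandwich} for $(\rel{A},\rel{B})$. Any algorithm for $\CSP(\rel{D})$ then solves $\PCSP(\rel{A},\rel{B})$. The algorithm above uses the sandwich $(\Z;\ x+y+z=1)$. A more general type of reduction, which also allows gadgets, is given by \emph{pp-constructions}~\cite{BOP18,BBKO21}; see Section~\ref{sec:prelim}.

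\subsection{Barto's theorem and its proofs}

\begin{theorem}[Barto~\cite{Bar19}] \label{thm:main}
If a finite relational structure $\rel{C}$ pp-constructs $(\OneInThree,\NAE)$, then $\CSP(\rel{C})$ is NP-complete.
\end{theorem}

The original proof, which also appears in~\cite[Section~8]{BBKO21}, takes a cyclic polymorphism of a large prime arity $p$, composes it with itself, and evaluates the result on $p\times p$ zero-one matrices. Most of the work goes into showing that on certain matrices, the ``almost rectangles'', the outcome is decided by whether the fraction of ones exceeds $1/3$. This takes an induction for the base case, a minimal counterexample with two parameters, several cases, and estimates that keep all the matrices within bounds. Asimi and Barto~\cite{AB21} extended the theorem to further Boolean templates, again by an induction over almost rectangles.

Barto remarked that more symmetric polymorphisms would simplify his proof, and asked whether one can have symmetry on all two-element subsets. Zhuk~\cite{Zhuk24} has since obtained such polymorphisms, using the theory he developed to reprove the CSP dichotomy theorem. We do not need that result. Apart from textbook facts, our only external tool is the one used in~\cite{Bar19}, the cyclic polymorphism theorem of Barto and Kozik~\cite{BK12}.

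\subsection{Integers instead of matrices}

We first map all of $(\Z;\ x+y+z=1)$ into a hypothetical tractable finite sandwich. A cyclic polymorphism then yields a two-coloring of the group $\Z^n$ with no monochromatic solution to $\vc{x}+\vc{y}+\vc{z}=(1,\dots,1)$. In a group there are no bounds to respect, and any two vectors can be completed to a solution. This forces the coloring to be monotone in every direction, and cyclicity makes it a monotone function of the sum of the coordinates. As the sandwich is finite, this function is also periodic, which is absurd.

Several ingredients come from earlier work. Applying one cyclic polymorphism to values of another, cutting the coordinates into three blocks (Lemma~\ref{lem:integers}), and finishing by the pigeonhole principle are ideas from~\cite{Bar19}. The compactness step and Lemma~\ref{lem:sandwich} are standard. The exchange in Lemma~\ref{lem:compare} is the one that shows, in threshold logic, that 2-asummable functions are completely monotonic~\cite{Elg61,Mur71}. The preorder in Lemma~\ref{lem:sum} is an analogue of the desirability relation of game theory, whose totality is known to be closely tied to symmetry~\cite{EN89,TZ99}. What we believe to be new is the observation that, after the passage to $\Z^n$, these classical arguments replace the whole analysis of almost rectangles.

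\section{Preliminaries} \label{sec:prelim}

This section fixes the terminology and makes the routine step from pp-constructions to sandwiches.

\subsection{Templates and constructions}

All structures have finitely many relations. A \emph{homomorphism} between two structures of the same signature is a map that sends the tuples of each relation to tuples of the corresponding relation. We write $\rel{A}\to\rel{B}$ if there is one, and in that case call $(\rel{A},\rel{B})$ a \emph{template}. A \emph{primitive positive (pp) formula} is built from atomic formulas, including equalities, by conjunction and existential quantification.

\begin{definition}
Let $(\rel{A},\rel{B})$ and $(\rel{A}',\rel{B}')$ be templates. The second one is
\begin{itemize}
\item a \emph{homomorphic relaxation} of the first if $\rel{A}'\to\rel{A}$ and $\rel{B}\to\rel{B}'$;
\item a \emph{pp-power} of the first if, for some $m$, we have $A'=A^m$ and $B'=B^m$, and for each $k$-ary relation symbol of $\rel{A}'$ there is a pp-formula with $km$ free variables that defines the relation of $\rel{A}'$ when evaluated in $\rel{A}$, and the relation of $\rel{B}'$ when evaluated in $\rel{B}$.
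\end{itemize}
A structure $\rel{C}$ \emph{pp-constructs} a template if this template can be reached from $(\rel{C},\rel{C})$ by finitely many homomorphic relaxations and pp-powers.
\end{definition}

\subsection{Cyclic polymorphisms}

\begin{definition}
A \emph{polymorphism} of $\rel{C}$ of arity $n$ is a map $s\colon C^n\to C$ which, applied coordinatewise to any $n$ tuples from a relation of $\rel{C}$, returns a tuple from that relation. A function $s$ of $n$ variables is \emph{cyclic} if $s(x_1,x_2,\dots,x_n)=s(x_2,\dots,x_n,x_1)$ for all arguments.
\end{definition}

The next theorem is the result of~\cite{BK12} combined with the hardness criterion of~\cite{BJK05}. It is used in the same form in~\cite{Bar19,AB21}.

\begin{theorem}[Barto and Kozik] \label{thm:cyclic}
For every finite structure $\rel{C}$, either $\CSP(\rel{C})$ is NP-complete or $\rel{C}$ has cyclic polymorphisms of all prime arities greater than $|C|$.
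\end{theorem}

\begin{lemma} \label{lem:sandwich}
If a finite structure $\rel{C}$ pp-constructs $(\rel{A},\rel{B})$, then $(\rel{A},\rel{B})$ has a finite sandwich $\rel{D}$ that has a cyclic polymorphism of every arity in which $\rel{C}$ has one.
\end{lemma}

\begin{proof}
Start with $\rel{D}=\rel{C}$ and follow the construction. At a homomorphic relaxation, keep $\rel{D}$. At a pp-power, replace $\rel{D}$ by the structure on $D^m$ defined by the same formulas. Homomorphisms and polymorphisms preserve pp-formulas, so the two homomorphisms of the old sandwich and its cyclic polymorphisms, applied coordinatewise, serve for the new one.
\end{proof}

\section{Finite sandwiches are hard}

By Theorem~\ref{thm:cyclic} and Lemma~\ref{lem:sandwich}, a counterexample to Theorem~\ref{thm:main} would give a finite sandwich for $(\OneInThree,\NAE)$ with cyclic polymorphisms of all sufficiently large prime arities. It therefore remains to prove the following.

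\begin{theorem} \label{thm:core}
No finite structure $\rel{D}=(D;R)$ with $\OneInThree\to\rel{D}\to\NAE$ has cyclic polymorphisms of all sufficiently large prime arities.
\end{theorem}

Suppose that $\rel{D}$ is such a structure, and fix homomorphisms $f\colon\OneInThree\to\rel{D}$ and $g\colon\rel{D}\to\NAE$. We use $f$ in Subsection~\ref{subsec:integers} to map the integers to $\rel{D}$, and $g$ in Subsection~\ref{subsec:sum} to obtain a coloring of $\Z^n$ and determine its shape. Subsection~\ref{subsec:contra} derives the contradiction.

\subsection{The integers map to the sandwich} \label{subsec:integers}

\begin{lemma} \label{lem:integers}
There is a map $h\colon\Z\to D$ such that $(h(x),h(y),h(z))\in R$ whenever $x+y+z=1$.
\end{lemma}

\begin{proof}
There are infinitely many primes $p=3q+1$. For any sufficiently large one, take a cyclic polymorphism $t$ of arity $p$ and put
\[
c_i=t(\underbrace{f(1),\dots,f(1)}_{i},\underbrace{f(0),\dots,f(0)}_{p-i}),\qquad 0\le i\le p.
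\]
If $i+j+k=p$, cut the $p$ coordinates into consecutive blocks of lengths $i$, $j$, $k$. In each coordinate, the indicator vectors of the three blocks form a 1-in-3 triple. Applying $f$ and then $t$, and using that $t$ is cyclic, we get $(c_i,c_j,c_k)\in R$. Hence the map $x\mapsto c_{q+x}$ has the required property on $\{-q,\dots,q\}$. Since $q$ can be arbitrarily large and $D$ is finite, K\H{o}nig's lemma gives such a map on all of $\Z$.
\end{proof}

\subsection{Only the sum matters} \label{subsec:sum}

Fix $h$ as in the lemma and a cyclic polymorphism $s$ of $\rel{D}$ of any arity $n\ge 2$. Define $F\colon\Z^n\to\{0,1\}$ by
\[
F(x_1,\dots,x_n)=g\bigl(s(h(x_1),\dots,h(x_n))\bigr).
\]
Then $F$ is cyclic. Let $\vc{1}=(1,\dots,1)$. Because $h$, $s$, and $g$ preserve the relations,
\begin{equation} \label{eq:nae}
F(\vc{x}),\ F(\vc{y}),\ F(\vc{z})\ \text{ are not all equal whenever }\ \vc{x}+\vc{y}+\vc{z}=\vc{1}.
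\end{equation}
For $\vc{u},\vc{v}\in\Z^n$, write $\vc{u}\preceq\vc{v}$ if $F(\vc{x}+\vc{u})\le F(\vc{x}+\vc{v})$ for all $\vc{x}\in\Z^n$.

\begin{lemma} \label{lem:compare}
For all $\vc{u},\vc{v}\in\Z^n$, we have $\vc{u}\preceq\vc{v}$ or $\vc{v}\preceq\vc{u}$.
\end{lemma}

\begin{proof}
Otherwise there are $\vc{x}$ and $\vc{y}$ with
\[
F(\vc{x}+\vc{u})=F(\vc{y}+\vc{v})=1,\qquad F(\vc{x}+\vc{v})=F(\vc{y}+\vc{u})=0.
\]
Both pairs of arguments have the same sum $\vc{w}$. By~\eqref{eq:nae}, the first pair forces $F(\vc{1}-\vc{w})=0$ and the second forces $F(\vc{1}-\vc{w})=1$.
\end{proof}

\begin{lemma} \label{lem:sum}
There is a non-decreasing or non-increasing function $\phi\colon\Z\to\{0,1\}$ such that $F(\vc{x})=\phi(x_1+\dots+x_n)$ for all $\vc{x}\in\Z^n$.
\end{lemma}

\begin{proof}
Let $\vc{e}_1,\dots,\vc{e}_n$ be the unit vectors. As $F$ is cyclic, $\preceq$ is invariant under cyclic shifts of coordinates. Comparing $\vc{e}_1$ with $\vc{e}_2$ by Lemma~\ref{lem:compare} and shifting, we get
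\[
\vc{e}_1\preceq\vc{e}_2\preceq\dots\preceq\vc{e}_n\preceq\vc{e}_1
\]
or the reverse chain. Either way, $F(\vc{x}+\vc{e}_i)=F(\vc{x}+\vc{e}_j)$ for all $\vc{x}$, $i$, $j$. So moving a unit from one coordinate to another never changes $F$, and $F$ is a function $\phi$ of the sum of the coordinates. Comparing $\vc{0}$ with $\vc{e}_1$ shows that $\phi$ is monotone.
\end{proof}

\subsection{Contradiction} \label{subsec:contra}

Since $D$ is finite, $h(a)=h(b)$ for some integers $a<b$. By the definition of $F$, every $k\in\Z$ satisfies
\[
\phi(a+k)=F(a,k,0,\dots,0)=F(b,k,0,\dots,0)=\phi(b+k).
\]
Thus $\phi$ is periodic as well as monotone, so it is constant. Then $F$ is constant, contrary to~\eqref{eq:nae}. This proves Theorem~\ref{thm:core}, and with it Theorem~\ref{thm:main}. \qed

\section{Conclusion}

After Lemma~\ref{lem:integers}, the finiteness of $\rel{D}$ was used only to find $a\ne b$ with $h(a)=h(b)$. So the second half of the proof says something about infinite structures too: if $\rel{D}\to\NAE$ and $\rel{D}$ has a cyclic polymorphism of some arity at least 2, then every homomorphism from $(\Z;\ x+y+z=1)$ to $\rel{D}$ is injective.

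The method also recovers item~(4) of the main theorem of Asimi and Barto~\cite{AB21}, which says that the pair ($r$-in-$k$, Not-All-Equal-$k$) has no tractable finite sandwich, unless P=NP, when $k\ge 3$, $0<r<k$, and $k$ is odd or $r$ is even. One works with the equation $x_1+\dots+x_k=r$, and only two proofs change.

In Lemma~\ref{lem:integers}, use primes $p=kq+1$ and the map $x\mapsto c_{rq+x}$ on $\{-q,\dots,q\}$. This works because $k$ blocks of total length $rp$, each of length at most $p$, laid end to end around a cycle of length $p$, cover every coordinate exactly $r$ times.

In Lemma~\ref{lem:compare}, we must rule out $\vc{w}=\vc{a}_0+\vc{b}_0=\vc{a}_1+\vc{b}_1$ with $F(\vc{a}_i)=F(\vc{b}_i)=i$. In each case we find $k$ vectors of one color with sum $r\vc{1}$.
\begin{itemize}
\item If $k=2m+1$, take $r\vc{1}-m\vc{w}$ and $m$ copies of the pair $\vc{a}_i,\vc{b}_i$ of its color.
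\item If $k=4m+2$, take two copies of $\vc{z}=(r/2)\vc{1}-m\vc{w}$ and $2m$ copies of the pair of its color.
\item If $k=4m+4$, define $\vc{z}$ by the same formula. Completing $\vc{x},\vc{x},\vc{z}-\vc{x},\vc{z}-\vc{x}$ by $2m$ copies of the pair of color $F(\vc{x})$ shows that $F(\vc{z}-\vc{x})\ne F(\vc{x})$ for all $\vc{x}$. Now take $\vc{z}-\vc{a}_1$, $\vc{z}-\vc{b}_1$, and $2m+1$ copies of the pair $\vc{a}_0,\vc{b}_0$.
\end{itemize}

Barto~\cite{Bar19} also asked whether Theorem~\ref{thm:main} extends to $\omega$-categorical structures, with NP-hardness as the conclusion. Our argument does not decide this. It relies on finiteness in three places: Theorem~\ref{thm:cyclic}, K\H{o}nig's lemma, and the final use of the pigeonhole principle.

\end{document}
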